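\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Del}{\Delta^1_1}
\newcommand{\Sig}{\Sigma^1_1}
\newcommand{\Pii}{\Pi^1_1}

\title{Automorphism groups of computable structures and spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Polish groups are the symmetry groups of computable objects. A Polish group is the isometry group of a computable metric space if, and only if, it is Borel isomorphic to a $\Del$ group. It is the automorphism group of a computable structure if, and only if, it is in addition non-Archimedean. In particular, every effectively closed subgroup of $S_\infty$ is topologically isomorphic to the automorphism group of a computable structure. This settles a problem left open by Greenberg, Melnikov, Nies and Turetsky. Along the way we show that every Polishable $\Del$ group has a compatible left-invariant $\Del$ metric, and we prove a transfinite jump inversion theorem for metric spaces.
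\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Two classical theorems describe Polish groups as groups of symmetries. The automorphism groups of countable structures are the closed subgroups of $S_\infty$. Up to isomorphism, these are the \emph{non-Archimedean} Polish groups, in which the open subgroups form a base at the identity~\cite{Gao}. By a theorem of Gao and Kechris~\cite{GK}, the isometry groups of complete separable metric spaces are all the Polish groups.

This paper describes the groups that remain when the structure, or the space, is required to be computable. The same condition governs both cases. It concerns only the definability of the multiplication table, and it asks for no effective access to the topology of the group.

\subsection{Effectively closed groups}
If $M$ is a computable structure on $\omega$, then $\Aut(M)$ is \emph{effectively closed} in $S_\infty$: its complement is a c.e.\ union of basic open sets. Greenberg, Melnikov, Nies and Turetsky~\cite{GMNT} studied the converse. They built an effectively closed subgroup of order two that is not \emph{equal} to $\Aut(M)$ for any computable $M$. They also showed that every \emph{discrete} effectively closed subgroup is \emph{topologically isomorphic} to such a group. The general case was left open:

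\begin{center}
\emph{Is every effectively closed subgroup of $S_\infty$ topologically isomorphic\\ to the automorphism group of a computable structure?}
\end{center}

The classical argument names the orbits of the group. The orbit relation of an effectively closed group is only $\Sig$, because we cannot tell which basic open sets meet the group. This separates such groups from the computable Polish groups of~\cite{MM}, which come with a dense sequence, and from the computable topological groups of~\cite{KMN}, whose basic open sets are known to be non-empty. For each computable $\alpha$, some compact effectively closed group has no $\Delta^0_\alpha$ Polish presentation~\cite{HMN}. Without compactness there may be no hyperarithmetical one (Proposition~\ref{prop:example}).

\subsection{Results}
A \emph{$\Del$ group} is a group whose domain is a lightface $\Del$ subset of Baire space and whose multiplication has a $\Del$ graph. A \emph{$\Del$ presentation} of a Polish group is a Borel group isomorphism with a $\Del$ group. Our first theorem answers the question above.

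\begin{theorem}\label{thm:aut}
For a non-Archimedean Polish group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is topologically isomorphic to $\Aut(M)$ for a computable structure $M$;
\item $G$ is topologically isomorphic to an effectively closed subgroup of $S_\infty$;
\item $G$ has a $\Del$ presentation.
\end{enumerate}
\end{theorem}

The second theorem is the effective form of the Gao--Kechris theorem.

\begin{theorem}\label{thm:iso}
A Polish group is topologically isomorphic to the isometry group of a computable metric space if, and only if, it has a $\Del$ presentation.
\end{theorem}

For example, every effectively closed subgroup of a computable Polish group is the full isometry group of a computable metric space. Also, if the isometry group of a computable metric space happens to be non-Archimedean, then it is the automorphism group of a computable countable structure.

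A $\Del$ presentation determines the topology of the group, but it gives no evident way of defining that topology. The following result closes this gap and is used in both proofs.

\begin{theorem}\label{thm:embed}
Let $G$ be a Polishable $\Del$ group. There are a hyperarithmetical metric space $X$ of diameter at most $1$ and a $\Del$ topological isomorphism of $G$ onto a closed $\Del$ subgroup of $\Iso(X)$. In particular, $G$ has a compatible left-invariant $\Del$ metric.
\end{theorem}

We prove Theorem~\ref{thm:embed} in Sections~\ref{sec:base} and~\ref{sec:space}, Theorem~\ref{thm:aut} in Section~\ref{sec:closed}, and Theorem~\ref{thm:iso} in Section~\ref{sec:jump}. Section~\ref{sec:sharp} shows that $\Del$ presentability can be neither strengthened to hyperarithmetical Polish presentability nor weakened to $\Sig$ presentability.

\subsection{Related methods in the literature}
Koh, Melnikov and Ng~\cite{KMN} proved an effective Birkhoff--Kakutani theorem. They obtain neighbourhoods of the identity as difference sets of basic open sets, and they show that the resulting chain metric can be approximated from above. We use both devices, with $\Sig$ in place of c.e., and we then pass to $\Del$ objects by reflection~\cite{HMS}. Lemma~\ref{lem:cover} is a variant of the effective colouring arguments of Kechris, Solecki and Todorcevic~\cite{KST} and Lecomte~\cite{Lec}. For a different, transfinite analysis of the topology of a Polishable subgroup, see~\cite{FS}. The action on uniformly continuous functions in Section~\ref{sec:space} goes back to Teleman~\cite{Tel}.

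Jump inversion for countable structures is well understood~\cite{Mar,AK,GHK}. It attaches a gadget to each tuple. In a non-discrete space this would destroy separability, while attaching gadgets only to the special points would destroy isometries. We use generic Lipschitz maps instead. Such maps were studied by Doucha~\cite{Dou}; see also~\cite{BY}. Lemmas~\ref{lem:unique} and~\ref{lem:katetov} adapt familiar arguments about the Urysohn space~\cite{Kat,Usp,Meln}, and Lemma~\ref{lem:system} is a coding of the kind used in~\cite{GK,Mell}. The new steps there are Lemma~\ref{lem:step} and its iteration.

\section{Preliminaries}

\subsection{Spaces and groups}
We write $\N=\omega^\omega$, and identify countable powers of $\N$ with $\N$. A \emph{$Z$-computable metric space} is a complete metric space with a dense sequence $(x_i)$ of \emph{special points} whose distances are uniformly $Z$-computable. It is \emph{hyperarithmetical} if $Z$ can be taken to be $\Del$. Finite powers carry the maximum metric. The group $\Iso(X)$ of surjective isometries carries the topology of pointwise convergence.

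A $\Del$ group is \emph{Polishable} if it has a Polish group topology whose Borel sets are those inherited from $\N$. We use the following standard facts freely; see~\cite{Kec,Gao}.

\begin{fact}
If $A$ is a non-meagre Borel subset of a Polish group, then $A^{-1}A$ is a neighbourhood of the identity (Pettis). Borel homomorphisms between Polish groups are continuous, and bijective ones are topological isomorphisms. A Polish subgroup of a Polish group is closed. Polish groups are complete in their two-sided uniformity, and the two-sided completion of a separable metrizable group is a Polish group.
\end{fact}

If $X$ is hyperarithmetical, we code $g\in\Iso(X)$ by the set
\[
\{(i,j,q)\in\omega^2\times\Q: d(gx_i,x_j)<q\}.
\]
The set of codes and the group operations are arithmetical in the presentation of $X$. So $\Iso(X)$ is a Polishable $\Del$ group. This proves the `only if' half of Theorem~\ref{thm:iso}. The implications $(1)\Rightarrow(2)\Rightarrow(3)$ of Theorem~\ref{thm:aut} are also immediate.

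Let $A$ be a set of triples $(a,b,q)$ with $q\geq0$ rational. View these as undirected edges of length $q$. The \emph{chain pseudometric} $\delta_A(a,b)$ is the infimum of $1$ and the lengths of all $A$-paths from $a$ to $b$.

\subsection{Effective descriptive set theory}
All pointclasses are lightface. A real-valued function $f$ is $\Del$ if $\{(x,q): q\in\Q,\ f(x)<q\}$ is. For the next fact see~\cite[Chapter 4]{Mos}, \cite{HMS} and~\cite[Chapter 1]{Gao}.

\begin{fact}\label{fact:edst}\
\begin{enumerate}
\item \emph{Coding.} The $\Del$ subsets $W_i$ of $\N$ (or of $\omega$) are indexed by a $\Pii$ set of codes $i\in\omega$, so that `$i$ is a code and $x\in W_i$' and `$i$ is a code and $x\notin W_i$' are $\Pii$. The class $\Pii$ is closed under the quantifier $\exists y\in\Del(x)$. Injective $\Del$ images of $\Del$ sets are $\Del$.
\item \emph{Selection.} A $\Pii$ relation $Q(x,j)$ with $j\in\omega$ is uniformized by a function with $\Pii$ graph. This function is $\Del$ on every $\Del$ subset of its domain. Hence a sequence of numbers chosen recursively, subject to a $\Pii$ condition that can always be met, may be taken to be $\Del$.
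\item \emph{Reflection.} If a property $\Phi$ of sets is $\Pii$ on $\Sig$, then every $\Sig$ set satisfying $\Phi$ has a $\Del$ superset satisfying $\Phi$.
\item The \emph{Gandy--Harrington topology}, generated by the $\Sig$ sets, satisfies the Baire category theorem.
\end{enumerate}
\end{fact}

Every property $\Phi(A)$ to which we apply reflection has a definition that is $\Pii$ apart from negative occurrences of $A$. Such a property is $\Pii$ on $\Sig$.

We abbreviate Gandy--Harrington to GH. This topology refines the usual one, and the Suslin operation preserves the Baire property. So all boldface analytic and coanalytic sets have the GH-Baire property. A coordinate projection, restricted to a $\Sig$ set, is GH-continuous and GH-open. It therefore pulls GH-meagre sets back to GH-meagre sets.

\subsection{Two closure lemmas}
Let $Q(a,z,b)$ be a relation between finite sets $a,b\subseteq\omega$ and $z\in\N$. Call $D\subseteq\omega$ \emph{$Q$-closed} if for every finite $a\subseteq D$ and every $z$ there is a finite $b\subseteq D$ with $Q(a,z,b)$.

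\begin{lemma}\label{lem:closure}
If $P\subseteq\omega$ and $Q$ are $\Pii$ and $P$ is $Q$-closed, then some $\Del$ subset of $P$ is $Q$-closed.
\end{lemma}

\begin{proof}
Select a witness $b(a,z)\subseteq P$ by a function with $\Pii$ graph. Let $C\subseteq P$ be $\Del$. The union of the sets $b(a,z)$ with $a\subseteq C$ is a $\Sig$ subset of $P$. By reflection, there is a $\Del$ set $C'$ such that $C\subseteq C'\subseteq P$ and
\[
(\forall \text{ finite } a\subseteq C)\,(\forall z)\,(\exists \text{ finite } b\subseteq C')\ Q(a,z,b).
\]
This relation between $C$ and $C'$ is $\Pii$ in the codes. Select a uniformly $\Del$ sequence $\emptyset=C_0\subseteq C_1\subseteq\cdots$ of sets related in this way, and take its union.
\end{proof}

\begin{lemma}\label{lem:sandwich}
Let $d$ be a metric on a $\Del$ set $G$ such that the relation $d(x,y)<q$ is $\Sig$. Let $L\subseteq G\times\Q^{\geq0}$ and $M\subseteq G\times\Q^{\leq1}$ be $\Sig$, and suppose that
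\begin{equation}\label{eq:safe}
r\leq q+d(x,y)\quad\text{for all }(x,q)\in L\text{ and }(y,r)\in M.
\end{equation}
Then there is a $1$-Lipschitz $\Del$ function $f\colon G\to[0,1]$ with $f(x)\leq q$ for $(x,q)\in L$ and $f(y)\geq r$ for $(y,r)\in M$.
\end{lemma}

\begin{proof}
Call $A\subseteq G\times\Q$ \emph{safe} if \eqref{eq:safe} holds with $A$ in place of $L$. This is $\Pii$ on $\Sig$. If $A$ is safe and $\Sig$, then so is
\[
A^*=A\cup\{(y,s): s>q+d(x,y)\text{ for some }(x,q)\in A\}.
\]
Reflection and selection give uniformly $\Del$ safe sets with $L\subseteq A_0$ and $A_n^*\subseteq A_{n+1}$. Put $f_0(x)=\inf\{q:(x,q)\in\bigcup_nA_n\}\in[-\infty,\infty]$. Then $f_0(y)\leq f_0(x)+d(x,y)$, and $f_0$ respects the bounds in $L$ and $M$. Truncate $f_0$ to $[0,1]$.
\end{proof}

\section{Effective Polishability}\label{sec:base}

In this section and the next, $G$ is a Polishable $\Del$ group with identity $e$ and Polish topology $\tau$. A \emph{neighbourhood} is a $\tau$-neighbourhood of $e$, not necessarily open.

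\begin{theorem}\label{thm:base}
There is a uniformly $\Del$ base of neighbourhoods $(V_n)_{n\in\omega}$ with $V_0=G$, $V_n=V_n^{-1}$ and $V_{n+1}^3\subseteq V_n$.
\end{theorem}

\subsection{Finding $\Del$ neighbourhoods}
For $R\subseteq\N\times G^\omega$ we write $R_z=\{y:(z,y)\in R\}$.

\begin{lemma}\label{lem:cover}
Let $R\subseteq\N\times G^\omega$ be $\Sig$, and let $U$ be a neighbourhood such that $\{z: R_z\cap U^\omega\neq\emptyset\}$ is GH-meagre. Then $G$ is covered by $\Del$ sets $A\subseteq G$ such that $R_z\cap(A^{-1}A)^\omega=\emptyset$ for every $z$.
\end{lemma}

\begin{proof}
Call $A\subseteq G$ \emph{free} if $R_z\cap(A^{-1}A)^\omega=\emptyset$ for every $z$. This is $\Pii$ on $\Sig$. So the set $K$ of points of $G$ that lie in no free $\Del$ set is $\Sig$, and by reflection it has no non-empty free $\Sig$ subset.

Suppose $K\neq\emptyset$. Cover $G$ by countably many $\tau$-open sets $O$ with $O^{-1}O\subseteq U$. These are Borel, so some such $O$ is GH-comeagre in a non-empty $\Sig$ set $A\subseteq K$. Since $A$ is not free, the $\Sig$ set
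\[
E=\{(z,x,y)\in\N\times A^\omega\times A^\omega:(x_i^{-1}y_i)_{i\in\omega}\in R_z\}
\]
is non-empty. Consider the projections of $E$ to the coordinates $z$, $x_i$ and $y_i$. They pull back GH-meagre sets to GH-meagre sets. Hence some point of $E$ has $R_z\cap U^\omega=\emptyset$ and $x_i,y_i\in O$ for all $i$. But then $(x_i^{-1}y_i)_i\in R_z\cap U^\omega$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:nbhd}
A $\Del$ set $W\subseteq G$ is a neighbourhood if, and only if, $G$ is covered by $\Del$ sets $A$ with $A^{-1}A\subseteq W$. Hence the set $P$ of codes of $\Del$ neighbourhoods is $\Pii$.
\end{corollary}

\begin{proof}
For the forward direction take $U=W$ and $R_z=\{y\in G^\omega:y_0\notin W\}$. For the converse, one of the countably many sets $A$ is non-meagre in $\tau$, and Pettis' theorem applies.
\end{proof}

The point of the next lemma is that the neighbourhood it provides is $\Del$ without the parameter $z$.

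\begin{lemma}\label{lem:key}
Let $Z\subseteq\N$ and $R\subseteq\N\times G^\omega$ be $\Sig$. Suppose that for each $z\in Z$ there is a neighbourhood $U$ with $R_z\cap U^\omega=\emptyset$. Then for each $z\in Z$ there is such a $U$ which is $\Del$.
\end{lemma}

\begin{proof}
The set of counterexamples,
\[
Z_0=\{z\in Z: R_z\cap W_i^\omega\neq\emptyset\text{ for all }i\in P\},
\]
is $\Sig$ because $P$ is $\Pii$. Suppose it is non-empty. As $U$ runs through a countable base of open neighbourhoods, the coanalytic sets $\{z:R_z\cap U^\omega=\emptyset\}$ cover $Z_0$. So one of them is GH-comeagre in a non-empty $\Sig$ set $Z_1\subseteq Z_0$.

Apply Lemma~\ref{lem:cover} to $R\cap(Z_1\times G^\omega)$, and take a $\tau$-non-meagre member $A$ of the cover. Then $B=A^{-1}A$ is a $\Sig$ neighbourhood, and $R_z\cap B^\omega=\emptyset$ for all $z\in Z_1$. By reflection, $B$ has a $\Del$ superset in $G$ with the same property. This contradicts $Z_1\subseteq Z_0$.
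\end{proof}

\subsection{Proof of Theorem~\ref{thm:base}}
Let $W$ be a $\Del$ neighbourhood. For every $g\in G$ there is a $\Del$ neighbourhood $V$ such that
\begin{equation}\label{eq:group}
V=V^{-1},\qquad V^3\subseteq W,\qquad gVg^{-1}\subseteq W,\qquad g\notin V\text{ unless }g=e.
\end{equation}
To see this, apply Lemma~\ref{lem:key} with $Z=G$ and
\[
R_g=\{y\in G^\omega: y_0y_1y_2\notin W\ \text{ or }\ gy_0g^{-1}\notin W\ \text{ or }\ y_0=g\neq e\},
\]
and intersect the resulting neighbourhood with its inverse.

Call a $\Del$ set $D\subseteq P$ \emph{good} if for every finite $a\subseteq D$ and $g\in G$ there is $j\in D$ such that \eqref{eq:group} holds for $V=W_j$ and $W=G\cap\bigcap_{i\in a}W_i$. In that case $\{W_i:i\in D\}$ is a base at $e$ for a Hausdorff group topology $\tau_D\subseteq\tau$. This topology is separable and metrizable, so its two-sided completion $\widehat G_D$ is a Polish group. By Lemma~\ref{lem:closure} there is a good set $C$. We shall enlarge $C$ to a good set $D$ with $\tau_D=\tau$.

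Let $Y$ be the set of sequences $y\in G^\omega$ with no $\tau_C$-limit in $G$. If a limit exists, it is the unique solution of a $\Del(y)$ condition, and so it is $\Del(y)$. Therefore $Y$ is $\Sig$. Put
\[
T_N(y)=\{y_n^{-1}y_m,\ y_ny_m^{-1}: n,m\geq N\}.
\]
A sequence $y\in Y$ has no $\tau$-limit, so it is not two-sided Cauchy for $\tau$. Thus some neighbourhood contains none of the sets $T_N(y)$. Let $R_y$ consist of the canonical enumerations of the sets $T_N(y)$, $N\in\omega$. By Lemma~\ref{lem:key}, for every $y\in Y$ there is $j\in P$ such that
\begin{equation}\label{eq:cauchy}
T_N(y)\not\subseteq W_j\quad\text{for all }N.
\end{equation}
The condition `$j\in P$, and either $y\notin Y$ or \eqref{eq:cauchy} holds' is $\Pii$. So Lemma~\ref{lem:closure} gives a good set $D\supseteq C$ that contains such a $j$ for each $y\in Y$.

Now every two-sided $\tau_D$-Cauchy sequence has a $\tau_C$-limit in $G$. In other words, the continuous homomorphism $\widehat G_D\to\widehat G_C$ extending the identity takes its values in $G$. The inclusion $(G,\tau)\to\widehat G_C$ is a continuous injection, and hence a Borel isomorphism onto its range. So we obtain a Borel homomorphism $\widehat G_D\to(G,\tau)$. It is continuous, and it is the identity on $G$. Therefore $\tau=\tau_D$.

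Finally, put $V_0=G$. Given $V_n$, select $j\in D$ such that $W_j$ is symmetric and $W_j^3\subseteq V_n\cap\bigcap_{i\in D,\,i\leq n}W_i$, and put $V_{n+1}=W_j$. \qed

\section{Building a space for the group to act on}\label{sec:space}

Fix $(V_n)$ as in Theorem~\ref{thm:base}, and define
\[
\ell(g)=\inf\Big\{\sum_{i\leq k}2^{-n_i}: g=g_0\cdots g_k,\ g_i\in V_{n_i}\Big\},\qquad d(x,y)=\ell(xy^{-1}).
\]
The usual Birkhoff--Kakutani estimate~\cite[\S2.1]{Gao} gives
\[
\{g:\ell(g)<2^{-n}\}\subseteq V_n\subseteq\{g:\ell(g)\leq2^{-n}\}.
\]
So $d$ is a compatible right-invariant metric. As in~\cite{KMN}, we control it only from above: the relation $d(x,y)<q$ is $\Sig$. Moreover, $G$ may have no $\Del$ dense sequence. For this reason the special points of $X$ will be functions on $G$, and not elements of $G$.

\subsection{Uniformly continuous functions}
For $f\colon G\to[0,1]$ put $(gf)(x)=f(g^{-1}x)$, and let $\|\cdot\|$ be the supremum norm. Let $\F$ be the set of $\Del$ functions $f\colon G\to[0,1]$ such that $\|gf-f\|\to0$ as $g\to e$. It contains all $d$-Lipschitz $\Del$ functions into $[0,1]$.

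\begin{lemma}\label{lem:functions}\
\begin{enumerate}
\item For each $n$ there is $f\in\F$ with $f(e)=0$ and $f=1$ outside $V_n$.
\item For each $f\in\F$ and $g\in G$, the function $gf$ is a uniform limit of members of $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:sandwich} to the metric $2^nd$, with $L=\{(e,0)\}$ and $M=(G\setminus V_n)\times\{1\}$.

For (2), fix a rational $\varepsilon>0$, and choose $n$ with $\|vf-f\|\leq\varepsilon$ for all $v\in V_n$. By Corollary~\ref{cor:nbhd} there is a $\Del$ set $A\ni g$ with $A^{-1}A\subseteq V_n$. Thus $\|hf-gf\|\leq\varepsilon$ for $h\in A$. The function $gf$ is bounded, and it is uniformly continuous for $d$ because $\|ugf-gf\|=\|g^{-1}ugf-f\|\to0$ as $u\to e$. So there is a positive integer $c$ with
\[
|gf(x)-gf(y)|\leq2\varepsilon+c\,d(x,y)\quad\text{for all }x,y\in G.
\]
Consider the $\Sig$ sets
\begin{align*}
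L&=\{(x,q): q>hf(x)+2\varepsilon\text{ for some }h\in A\},\\
M&=\{(y,r): r<hf(y)-2\varepsilon\text{ for some }h\in A\}.
\end{align*}
For $(x,q)\in L$ and $(y,r)\in M$ we have
\[
r<gf(y)-\varepsilon\leq gf(x)+\varepsilon+c\,d(x,y)<q+c\,d(x,y).
\]
Lemma~\ref{lem:sandwich}, applied to the metric $cd$, gives $f'\in\F$ respecting these bounds. Taking $h=g$, we get $\|f'-gf\|\leq2\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}
Since $(V_n)$ is uniformly $\Del$, the set $I$ of codes of members of $\F$ is $\Pii$. Write $f_i$ for the function with code $i$. The relation `$g\in G$, $i,j\in I$ and $\|gf_i-f_j\|\leq q$' is $\Pii$. By Lemma~\ref{lem:functions}(2) and selection, there is a function $t\colon G\times I\times\omega\to I$ with $\Pii$ graph such that
\[
\|gf_i-f_{t(g,i,n)}\|\leq2^{-n}.
\]

The distances $\|f_i-f_j\|$ need not be hyperarithmetical. We keep only enough upper bounds on them to make $G$ act. Call a triple $(i,j,q)\in I^2\times\Q$ \emph{true} if $\|f_i-f_j\|\leq q$. We claim that there are a $\Del$ set $D\subseteq I$ and a $\Del$ set $E$ of true triples such that, for all $g,h\in G$ and $n,m\in\omega$:
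\begin{enumerate}
\item[(i)] $D$ contains a code of a function as in Lemma~\ref{lem:functions}(1) for $n$;
\item[(ii)] if $i\in D$, then $t(g,i,n)\in D$ and $(i,i,0)\in E$;
\item[(iii)] if $(i,j,q)\in E$, then $i,j\in D$ and $\big(t(g,i,n),\,t(g,j,m),\,q+2^{-n}+2^{-m}\big)\in E$;
\item[(iv)] if $i\in D$, then $E$ contains $\big(t(e,i,n),\,i,\,2^{-n}\big)$ and
\[
\big(t(g,t(h,i,n),n),\ t(gh,i,n),\ 3\cdot2^{-n}\big).
\]
\end{enumerate}
Indeed, by the triangle inequality these conditions hold for $I$ and the $\Pii$ set of all true triples. They are closure conditions of the form treated in Lemma~\ref{lem:closure}, with $z$ coding $(g,h,n,m)$. That lemma proves the claim.

The chain pseudometric $\delta=\delta_E$ on $D$ is hyperarithmetical. Let $X$ be the completion of its metric quotient. Since the triples in $E$ are true, $i\mapsto f_i$ extends to a $1$-Lipschitz map $F\colon X\to\ell^\infty(G)$.

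By (ii) and (iii), the limit $\theta(g)i=\lim_n t(g,i,n)$ exists in $X$ for every $i\in D$, and it lies within $2^{-n}$ of $t(g,i,n)$. By (iii), $\delta(\theta(g)i,\theta(g)j)\leq q$ whenever $(i,j,q)\in E$. Summing along paths, we see that $\theta(g)$ extends to a $1$-Lipschitz map $X\to X$. By (iv), $\theta(e)$ is the identity and
\[
\delta\big(\theta(g)\theta(h)i,\ \theta(gh)i\big)\leq6\cdot2^{-n}\quad\text{for every }n.
\]
Hence $\theta(g)\theta(h)=\theta(gh)$. In particular, each $\theta(g)$ has a $1$-Lipschitz inverse, so $\theta$ is a homomorphism into $\Iso(X)$.

The function $t$ is $\Del$ on $G\times D\times\omega$. So $\theta$ is $\Del$, and therefore continuous. Let $i$ be as in (i). Since $F(\theta(g)i)=gf_i$, we have
\[
\delta(\theta(g)i,i)\geq\|gf_i-f_i\|\geq|f_i(e)-f_i(g)|=1\quad\text{for }g\notin V_n.
\]
Thus $\theta$ is a topological embedding. Its range is Polish, hence closed, and it is $\Del$ by Fact~\ref{fact:edst}(1). The required metric on $G$ is $\sum_{i\in D}2^{-i}\delta(\theta(g)i,\theta(h)i)$. \qed

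\subsection{A consequence for Borel families}

\begin{corollary}
Let $(G_z)_{z\in\N}$ be a family of groups on subsets of $\N$ whose domains and multiplications are jointly Borel. Then $\{z: G_z\text{ is Polishable}\}$ is coanalytic.
\end{corollary}

\begin{proof}
Suppose the family is $\Del(w)$, and relativize Theorem~\ref{thm:embed}. The group $G_z$ is Polishable if, and only if, there are $X$ and $\theta$, both $\Del(w,z)$, such that $\theta\colon G_z\to\Iso(X)$ is an injective homomorphism with closed range. The range is closed exactly when every limit $\gamma$ of a sequence $(\theta(g_n))$ has a preimage in $\Del(w,z,\gamma)$. So the whole condition is $\Pii(w)$.
\end{proof}

\section{Closed subgroups and countable structures}\label{sec:closed}

In place of the orbits of a closed $\Del$ subgroup, we name a hyperarithmetical coarsening of them that still determines the subgroup. A \emph{predicate} on a metric space is a $1$-Lipschitz function into $[0,1]$. It is $Z$-computable if its values at the special points are uniformly $Z$-computable.

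\begin{proposition}\label{prop:stab}
Let $X$ be a hyperarithmetical metric space of diameter at most $1$, and let $H$ be a closed $\Del$ subgroup of $\Iso(X)$.
\begin{enumerate}
\item There is a hyperarithmetical sequence of predicates on finite powers of $X$, with a computable sequence of arities, such that $H$ is the group of isometries preserving all of them.
\item If $H$ is non-Archimedean, then it is topologically isomorphic to a closed $\Del$ subgroup of $S_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a,b$ range over tuples of special points of equal length, given by their indices. The set
\[
A_0=\{(a,b,q): d(ha,b)<q\text{ for some }h\in H\}
\]
is $\Sig$, and $\delta_{A_0}(a,b)=\inf_{h\in H}d(ha,b)$. For any set of triples $A\supseteq A_0$ we have $\delta_A\leq\delta_{A_0}\leq d$. So $\delta_A$ extends continuously to each $X^n$, and $\delta_A(x,hx)=0$ for all $x\in X^n$ and $h\in H$. In particular, each $\delta_A(a,\cdot)$ is an $H$-invariant predicate.

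(1) Consider the following property of $A$:
\[
\text{for every }\gamma\in\Iso(X)\setminus H\text{ there are }a,b\text{ with }d(\gamma a,b)<\delta_A(a,b).
\]
It is $\Pii$ on $\Sig$, since $H$ is $\Del$. It holds of $A_0$. Indeed, as $H$ is closed, there is $a$ with $\eta=\inf_{h\in H}d(ha,\gamma a)>0$, and any $b$ with $d(\gamma a,b)<\eta/2$ will do. By reflection, the property holds of a $\Del$ set $A\supseteq A_0$.

Take the predicates $\delta_A(a,\cdot)$. If $\gamma$ preserves them, then $\delta_A(a,\gamma a)=0$. So $\delta_A(a,b)\leq d(\gamma a,b)$ for all $a,b$, and $\gamma\in H$.

(2) For $A\supseteq A_0$, a special $n$-tuple $a$ and a rational $\eta\in(0,1)$, let
\[
N_A(a,\eta)=\{x\in X^n:\delta_A(a,x)<\eta\}.
\]
Make this open $H$-invariant set into a graph by joining $x$ to $y$ when $d(x,y)<\eta$. The components are open, and $H$ permutes them. The inner vertices of any path can be moved to special tuples. Fix a uniformly $\Del$ base $(U_k)$ at the identity of $H$, and consider the property
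\begin{equation}\label{eq:comp}
\forall k\ \exists a,\eta\ \forall h\in H\ \big(a\text{ is connected to }ha\text{ in }N_A(a,\eta)\ \Rightarrow\ h\in U_k\big).
\end{equation}
The premise says that there are special tuples $a=b_0,\dots,b_m$ with $\delta_A(a,b_j)<\eta$, $d(b_j,b_{j+1})<\eta$ and $d(b_m,ha)<\eta$. Read in this way, \eqref{eq:comp} is $\Pii$ on $\Sig$.

We check it for $A_0$. Choose an open subgroup $L\subseteq U_k$ of $H$. Then choose $a,\eta$ so that every $h\in H$ with $d(ha,a)<3\eta$ lies in $L$. Given a path $a=y_0,\dots,y_m=ha$ in $N_{A_0}(a,\eta)$ with $m\geq1$, pick $h_j\in H$ with $d(h_ja,y_j)<\eta$, taking $h_0=e$ and $h_m=h$. Then $h_j^{-1}h_{j+1}\in L$ for every $j<m$, and so $h\in L$.

By reflection, \eqref{eq:comp} holds of a $\Del$ set $A\supseteq A_0$. Let $\Omega$ be the disjoint union, over all $a$ and $\eta$, of the sets of components of $N_A(a,\eta)$. Connectedness of special tuples is hyperarithmetical. So $\Omega$ has a hyperarithmetical enumeration without repetition, and the action of $H$ on $\Omega$ gives a $\Del$ homomorphism $H\to S_\infty$. It is continuous because it is Borel, and it is a topological embedding by \eqref{eq:comp}. As before, its range is closed and $\Del$.
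\end{proof}

\subsection{Proof of Theorem~\ref{thm:aut}}
It remains to prove $(3)\Rightarrow(1)$. By Theorem~\ref{thm:embed} and Proposition~\ref{prop:stab}(2), we may assume that $G$ is a closed $\Del$ subgroup of $S_\infty$. Apply Proposition~\ref{prop:stab}(1) to $\omega$ with the discrete metric, and replace each predicate $f$ by the relations $f<q$, $q\in\Q$. This gives a hyperarithmetical structure $N=(\omega;R_0,R_1,\dots)$ in a computable language with $G=\Aut(N)$.

We finish by the standard jump inversion~\cite{GHK}. By the theorem of Ash and Knight on pairs of well-orders~\cite{AK}, \cite[Chapter 18]{AKbook}, for every hyperarithmetical $S\subseteq\omega$ there are ordinals $\beta\neq\gamma$ and uniformly computable linear orders $L_n$ such that $L_n\cong\beta$ if $n\in S$, and $L_n\cong\gamma$ otherwise. Apply this to $S=\{(k,\bar a):N\models R_k(\bar a)\}$.

Let $M$ be the disjoint union of $\omega$ and the orders $L_{k,\bar a}$. Equip it with a unary predicate for $\omega$, the union of the order relations, and for each $k$ the relation $\{(\bar a,y):y\in L_{k,\bar a}\}$. Then $M$ is computable. A permutation of $\omega$ extends to an automorphism of $M$ exactly when it is an automorphism of $N$. The extension is unique, since well-orders are rigid. So restriction is a continuous isomorphism $\Aut(M)\to G$, and hence a topological one. \qed

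\subsection{Oligomorphic groups}
There is a $\Sig$ closed oligomorphic group whose orbit relation is not uniformly hyperarithmetical~\cite{GMNT}. No such example is effectively closed.

\begin{corollary}
If $G\leq S_\infty$ is closed, $\Del$ and oligomorphic, then its orbit relation on $\omega^{<\omega}$ is hyperarithmetical.
\end{corollary}

\begin{proof}
As above, $G=\Aut(N)$ for a hyperarithmetical structure $N$ on $\omega$. By the Ryll-Nardzewski theorem, two tuples lie in the same orbit exactly when they have the same first-order type in $N$. The elementary diagram of $N$ is hyperarithmetical.
\end{proof}

\section{Jump inversion for metric spaces}\label{sec:jump}

Together with Theorem~\ref{thm:embed}, the following result proves Theorem~\ref{thm:iso}.

\begin{theorem}\label{thm:jump}
Let $X$ be a hyperarithmetical metric space of diameter at most $1$. Every closed $\Del$ subgroup $H$ of $\Iso(X)$ is topologically isomorphic to the isometry group of a computable metric space.
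\end{theorem}

The main step, Lemma~\ref{lem:step}, trades a predicate for a sequence of simpler predicates on an auxiliary space. The auxiliary space has unwanted isometries. We remove these with further predicates, which are more complicated than the one we started with, and which must be traded away in their turn. This process never stops, but the result is computable.

In this section a \emph{space} is a non-empty complete separable metric space of diameter at most $1$. Only the final metric space, built in Lemma~\ref{lem:system}, will have larger diameter.

\subsection{Generic Lipschitz maps}
A \emph{space over $Y$} is a space $S$ with a $1$-Lipschitz map $p\colon S\to Y$. An isometry $h$ of $S$ \emph{covers} $g\in\Iso(Y)$ if $ph=gp$.

\begin{definition}
A \emph{type} over $F\subseteq S$ is a pair $(\varphi,y)$, where $\varphi\colon F\to[0,1]$ and $y\in Y$, such that for all $s,s'\in F$
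\[
|\varphi(s)-\varphi(s')|\leq d(s,s')\leq\varphi(s)+\varphi(s'),\qquad d(ps,y)\leq\varphi(s).
\]
For finite $F$, the \emph{error} of a point $t\in S$ is the maximum of $d(pt,y)$ and the numbers $|d(t,s)-\varphi(s)|$, $s\in F$. We call $(S,p)$ \emph{generic} if every type over a finite set admits points of arbitrarily small error.
\end{definition}

A type over a finite set $F$ extends to a type $(\hat\varphi,y)$ over $S$, where
\[
\hat\varphi(s)=\min\big(\{1\}\cup\{\varphi(s')+d(s',s):s'\in F\}\big).
\]
We call such types \emph{finitely supported}. Restricting $\hat\varphi$ to points close to those of $F$, we see that it suffices to check genericity for finite subsets of a dense set.

We shall also describe types by upper bounds. Suppose $s_1,\dots,s_m\in S$, $y\in Y$ and $q_1,\dots,q_m\in\Q$, where $m\geq0$, satisfy
\begin{equation}\label{eq:request}
q_a+q_b>d(s_a,s_b)\quad\text{and}\quad q_a>d(ps_a,y)\qquad(1\leq a,b\leq m).
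\end{equation}
By the triangle inequality, the function
\begin{equation}\label{eq:free}
\varphi(s)=\min\big(\{1\}\cup\{q_a+d(s_a,s):1\leq a\leq m\}\big)
\end{equation}
makes $(\varphi,y)$ a type over $S$, supported on $\{s_1,\dots,s_m\}$.

\begin{lemma}\label{lem:unique}
If $(S,p)$ and $(S',p')$ are generic over $Y$, then there is a surjective isometry $\iota\colon S\to S'$ with $p'\iota=p$. If all the data are $Z$-computable, then so is $\iota$, uniformly.
\end{lemma}

\begin{proof}
Let $t$ have error $\varepsilon$ for a type $(\varphi,y)$ over a finite set $F$. For $s\in F$ we have $|d(t,s)-\varphi(s)|\leq\varepsilon$ by definition, and $\varepsilon\leq d(t,s)+\varphi(s)$ by the triangle inequality. So setting $\varphi(t)=\varepsilon$ gives a type over $F\cup\{t\}$.

Suppose now that a special point $t_n$ has error less than $2^{-n}$. By genericity for the extended type, there is a special point $t_{n+1}$ of error less than $2^{-n-1}$ with $d(t_n,t_{n+1})<2^{-n}$. We can find one by search. Thus we can compute a point $\lim_nt_n$ of error zero, in $S$ and likewise in $S'$. A back-and-forth construction through the special points of the two spaces now gives $\iota$.
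\end{proof}

\begin{lemma}\label{lem:katetov}
Every space $(K_0,p)$ over $Y$ extends to a generic space $(K,p)$ over $Y$ with closed subspaces $K_0\subseteq K_1\subseteq\cdots$ such that the following holds. If $h_0\in\Iso(K_0)$ covers $g\in\Iso(Y)$, then exactly one $h\in\Iso(K)$ extends $h_0$, covers $g$, and preserves all the predicates $d(\cdot,K_m)$.

If $Y$ and $(K_0,p)$ are $Z$-computable, then $(K,p)$ is $Z$-computable and the predicates $d(\cdot,K_m)$ are $Z'$-computable, uniformly.
\end{lemma}

\begin{proof}
The types over $K_m$ form a complete metric space under $\max(\|\varphi-\varphi'\|,d(y,y'))$. Let $K_{m+1}$ be the closure of the finitely supported types, with $p(\varphi,y)=y$. Identify $s\in K_m$ with $(d(s,\cdot),ps)$. The distance from $(\varphi,y)$ to $s$ is then $\varphi(s)$. Let $K$ be the completion of $\bigcup_mK_m$. It is generic, because every type over a finite subset of $K_m$ has a point of error zero in $K_{m+1}$.

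If $h_m\in\Iso(K_m)$ covers $g$, it extends to $K_{m+1}$ by $(\varphi,y)\mapsto(\varphi\circ h_m^{-1},gy)$. This is the only extension to an isometry of $K_{m+1}$ that covers $g$, since a point of $K_{m+1}$ is determined by its image in $Y$ and its distances to the points of $K_m$. An isometry of $K$ preserves $d(\cdot,K_m)$ exactly when it maps $K_m$ onto itself. The first assertion follows.

As special points of $K_{m+1}$, take those of $K_m$ together with the types \eqref{eq:free} in which the $s_a$ and $y$ are special. These are dense, and they can be listed because \eqref{eq:request} is $Z$-c.e. For two finitely supported types, $\|\varphi-\varphi'\|$ is the maximum of $|\varphi-\varphi'|$ on the union of their supports. So the distances are $Z$-computable. Finally, the distance from a special point to $K_m$ is the infimum of a $Z$-computable sequence.
\end{proof}

\subsection{Removing one limit}

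\begin{lemma}\label{lem:step}
From a computable space $X$ with special points $(x_i)$ we can uniformly build a computable space $(S,\pi)$ over $X$ with the following property. Let $f$ be a predicate on $X$, and let $c_{n,i}\in\Q\cap[0,1]$ satisfy $\lim_nc_{n,i}=f(x_i)$ for every $i$. Then there are predicates $v_n,u_n$ $(n\in\omega)$ on $S$ such that:
\begin{enumerate}
\item if $h\in\Iso(S)$ covers $g\in\Iso(X)$ and preserves every $v_n$, then $g$ preserves $f$;
\item if $g\in\Iso(X)$ preserves $f$, then exactly one $h\in\Iso(S)$ covers $g$ and preserves every $v_n$ and $u_n$;
\item $v_n$ is uniformly computable from the single row $(c_{n,i})_{i\in\omega}$;
\item if $Z$ computes the whole array $(c_{n,i})$, then the $u_n$ are uniformly $Z''$-computable.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The space.} We build the special points $s_0,s_1,\dots$ of $S$ one at a time. A \emph{request} consists of indices $j_1,\dots,j_m$, rationals $q_1,\dots,q_m$, an index $i$, and a finite string $r$ of rationals from $[0,1]$. It is \emph{valid} once the points $s_{j_a}$ have been built, provided that \eqref{eq:request} holds for these points, the map $\pi$, and $y=x_i$.

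Validity is c.e., and requests with $m=0$ are always valid. So we can computably serve one valid request at each step, in such a way that every request that becomes valid is eventually served. To serve a request at step $k$, put $\pi s_k=x_i$ and
\[
d(s_k,s_j)=\min\big(\{1\}\cup\{q_a+d(s_{j_a},s_j):1\leq a\leq m\}\big)\qquad(j<k).
\]
Since \eqref{eq:free} defines a type, $d$ remains a metric and $\pi$ remains $1$-Lipschitz. Let $S$ be the completion. It does not depend on $f$.

\emph{The predicates $v_n$.} Suppose the request served at step $k$ has index $i$ and string $r$. Put $w_{n,k}=r(n)$ if $n<|r|$, and $w_{n,k}=c_{n,i}$ otherwise. By recursion on $k$, let $v_n(s_k)$ be the point nearest to $w_{n,k}$ in the interval
\[
J_{n,k}=\{\lambda\in[0,1]: |\lambda-v_n(s_j)|\leq d(s_k,s_j)\text{ for all }j<k\}.
\]
This interval is non-empty, because $v_n$ is $1$-Lipschitz on the earlier points. So $v_n$ extends to a predicate on $S$, and (3) holds.

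We claim that
\begin{equation}\label{eq:limit}
\lim_nv_n(s)=f(\pi s)\quad\text{for all }s\in S.
\end{equation}
Assume this for all $s_j$ with $j<k$. Then the endpoints of $J_{n,k}$ converge as $n\to\infty$. The limit interval contains $f(\pi s_k)$, because $f\circ\pi$ is $1$-Lipschitz. Since also $w_{n,k}\to f(\pi s_k)$, we get \eqref{eq:limit} for $s_k$. All the functions involved are $1$-Lipschitz, so \eqref{eq:limit} passes to the completion. As $\pi$ has dense range, (1) follows.

\emph{Genericity.} Let
\[
Y=\{(x,t)\in X\times[0,1]^\omega:\lim_nt_n=f(x)\},
\]
with the metric $\max(d(x,x'),\sup_n|t_n-t'_n|)$. It is complete. Its special points are the pairs $(x_i,t)$ in which $t$ is a finite rational string followed by the constant $f(x_i)$; these are dense. By \eqref{eq:limit}, the map $p(s)=(\pi s,(v_n(s))_n)$ makes $S$ a space over $Y$. We show that it is generic.

Let $(\varphi,(x,t))$ be a type over $\{s_{j_1},\dots,s_{j_m}\}$, and let $\varepsilon>0$. Choose $x_i$ with $d(x_i,x)<\varepsilon$, and rationals $q_a$ with
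\[
\varphi(s_{j_a})+\varepsilon<q_a<\varphi(s_{j_a})+2\varepsilon.
\]
Since $|f(x_i)-f(x)|<\varepsilon$, there is $N$ with $|c_{n,i}-t_n|<\varepsilon$ for all $n\geq N$. Choose a string $r$ of length $N$ with $|r(n)-t_n|<\varepsilon$ for $n<N$. These data form a valid request, which is served at some step $k$.

For all $j<k$ and all $n$ we have
\[
d(s_k,s_j)\geq\hat\varphi(s_j)\geq d(ps_j,(x,t))\geq|v_n(s_j)-t_n|.
\]
So $t_n\in J_{n,k}$, and therefore $|v_n(s_k)-t_n|\leq|w_{n,k}-t_n|<\varepsilon$ for every $n$. Also $\varphi(s_{j_a})\leq d(s_k,s_{j_a})\leq q_a$. Thus $s_k$ has error at most $2\varepsilon$.

\emph{The predicates $u_n$.} Apply Lemma~\ref{lem:katetov} to $K_0=Y$ with the identity map. By Lemma~\ref{lem:unique}, we may identify $S$ with the resulting space $K$ over $Y$. Put $u_n=d(\cdot,K_n)$.

If $g$ preserves $f$, then $\bar g(x,t)=(gx,t)$ is an isometry of $Y$. An isometry $h$ of $S$ covers $\bar g$ exactly when it covers $g$ and preserves every $v_n$. If such an $h$ also preserves $u_0$, then it agrees with $\bar g$ on $K_0=Y$. So (2) follows from Lemma~\ref{lem:katetov}.

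Finally, $Z'$ uniformly computes the limit and a modulus of convergence of any convergent $Z$-computable sequence of reals. Hence $f$, $Y$ and $p$ are $Z'$-computable. Lemmas~\ref{lem:unique} and~\ref{lem:katetov} now give (4).
\end{proof}

\subsection{Systems of spaces}
A \emph{system} consists of a sequence of spaces, called \emph{sorts}, together with countably many $1$-Lipschitz maps between sorts and countably many predicates on sorts. It is \emph{computable} if all these data are uniformly computable. An \emph{automorphism} is a family of isometries, one for each sort, that commutes with the maps and preserves the predicates. The automorphisms form a closed subgroup of the product of the isometry groups of the sorts.

\begin{lemma}\label{lem:system}
The automorphism group of a computable system is topologically isomorphic to the isometry group of a computable metric space.
\end{lemma}

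\begin{proof}
For each map $\rho\colon S\to S'$ add a fresh copy of $S$. Link it to $S$ by the function $d(x,y)$, and to $S'$ by the function $d(\rho x,y)$. (If $S'=S$, first replace the target by a copy that is linked to $S$ in the same way.) For each predicate add a fresh one-point space, and link it to the relevant sort by that predicate.

We obtain uniformly computable spaces $(E_i)_{i\in\omega}$ and functions $R_{ij}\colon E_i\times E_j\to[0,1]$, $i<j$, which are $1$-Lipschitz in each variable. For unlinked pairs put $R_{ij}=0$. The automorphisms of the system correspond to the families of isometries of the $E_i$ that preserve every $R_{ij}$.

Fix a computable injection $(i,j)\mapsto k(i,j)\geq1$. On $E=\bigsqcup_iE_i$ keep the metric of each piece, and put
\[
d(x,y)=2+4^{-k(i,j)}\big(1+R_{ij}(x,y)\big)\qquad(x\in E_i,\ y\in E_j,\ i<j).
\]
These distances lie in $[2,3]$ and are $1$-Lipschitz in each variable. So $E$ is a computable metric space.

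The pieces are the classes of the relation $d\leq1$, so every isometry permutes them. Different pairs of pieces use disjoint sets of distances. Hence an isometry fixes each unordered pair of pieces, and therefore each piece. It then preserves each $R_{ij}$. Conversely, a family of isometries preserving the $R_{ij}$ is an isometry of $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:jump}}

\emph{A computable base.} Let $Y$ be a single point. Lemma~\ref{lem:katetov}, with $K_0=Y$, gives a computable generic space $\U$ over $Y$; this is the Urysohn sphere. With $K_0=X$ it gives a hyperarithmetical generic space $K\supseteq X$. By Lemma~\ref{lem:unique} we may identify $K$ with $\U$ along a hyperarithmetical isometry.

Extend each predicate $f$ on $X^n$ given by Proposition~\ref{prop:stab}(1) to $\U^n$ by
\[
s\mapsto\min\big(1,\ \inf_{x\in X^n}(f(x)+d(x,s))\big).
\]
Call these extensions, together with the predicates $d(\cdot,K_m)$, the \emph{initial predicates}. They form a hyperarithmetical sequence. Let $\widetilde H$ be the group of isometries of $\U$ that preserve them. By Lemma~\ref{lem:katetov}, restriction to $X$ is a continuous isomorphism $\widetilde H\to H$, and hence a topological one. By Lemma~\ref{lem:system}, it suffices to build a computable system with automorphism group $\widetilde H$.

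\emph{Tasks.} For a notation $\alpha$ in Kleene's $\mathcal O$, let $\emptyset^{(\alpha)}$ be the corresponding iterated jump and $|\alpha|$ the ordinal it denotes. A \emph{task} consists of an index of a computable space $T$, a notation $\alpha\in\mathcal O$, and a program that computes a predicate $f$ on $T$ from $\emptyset^{(\alpha)}$. It is \emph{terminal} if $|\alpha|=0$.

From a non-terminal task we can compute notations $\alpha_n<_{\mathcal O}\alpha$, and programs that compute sets $B_n$ from $\emptyset^{(\alpha_n)}$, such that $B_n\to\emptyset^{(\alpha)}$ pointwise. At a successor notation use the stages of the enumeration of the jump. At a limit notation use the first $n$ columns.

Let $x_i$ be a special point of $T$. We may assume that the program for $f(x_i)$ outputs rationals $r_0,r_1,\ldots\in[0,1]$ with $|r_k-r_{k+1}|\leq2^{-k}$. Run it for $n$ steps with oracle $B_n$. Let $c_{n,i}$ be the last term of the longest initial part of the output that obeys these constraints, or $0$ if there is no such term. Any fixed number of terms is correct for all large $n$, so $\lim_nc_{n,i}=f(x_i)$. The $n$th row of this array is computable from $\emptyset^{(\alpha_n)}$, and the whole array from $\emptyset^{(\alpha)}$.

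Lemma~\ref{lem:step} now gives a computable space $(S,\pi)$ over $T$ and new tasks on $S$. There is one for each $v_n$, with notation $\alpha_n$, and one for each $u_n$, with the second successor of $\alpha$ as its notation. We call them the \emph{children} of the given task. Indices for $S$, $\pi$ and the children are found computably, without an oracle.

\emph{The system.} Start with the sorts $\U^n$, $n\geq1$, the coordinate projections $\U^n\to\U$ for $n\geq2$, and one task for each initial predicate. For each non-terminal task, add a fresh sort $S$ and the map $\pi$ as above, and repeat with its children. For each terminal task, add its predicate to the system. The tasks form a computable forest. Only the predicates of terminal tasks belong to the system, so the system is computable.

\emph{Verification.} We first claim that every automorphism of the system preserves the predicate of every task. We argue by induction on $|\alpha|$, simultaneously for all tasks. For terminal tasks this holds by definition. For a non-terminal task, the children belonging to the $v_n$ have smaller ordinals. So every $v_n$ is preserved, and Lemma~\ref{lem:step}(1) applies.

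An automorphism acts coordinatewise on each $\U^n$. By the claim, its restriction to $\U$ therefore lies in $\widetilde H$.

Conversely, let $g\in\widetilde H$, and let it act coordinatewise on each $\U^n$. We extend it by induction on depth in the forest. Suppose it has been defined on a sort $T$, and that it preserves the predicates of all tasks on $T$. Let $S$ be the sort created by one of these tasks. The tasks on $S$ are exactly those for the $v_n$ and $u_n$. By Lemma~\ref{lem:step}(2), there is exactly one extension to $S$ that commutes with $\pi$ and preserves their predicates. This produces an automorphism of the system extending $g$, and by the claim there is no other.

Thus restriction to $\U$ is a continuous isomorphism from the automorphism group of the system onto $\widetilde H$. Both groups are Polish, so it is a topological isomorphism. \qed

\section{Comparison with other presentations}\label{sec:sharp}

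A \emph{hyperarithmetical Polish presentation} of a group is a presentation of its underlying space as a $Z$-computable metric space on which the group operations are $Z$-computable, for some hyperarithmetical $Z$. Coding each point by the set of basic open balls containing it turns this into a $\Del$ presentation. The converse holds for locally compact groups, and fails in general.

\subsection{Locally compact groups}

\begin{proposition}\label{prop:lc}
A locally compact Polish group is topologically isomorphic to the isometry group of a computable metric space if, and only if, it has a hyperarithmetical Polish presentation.
\end{proposition}

\begin{proof}
One direction follows from Theorem~\ref{thm:iso}. For the other, let $X$ be computable and $H=\Iso(X)$ locally compact. View $H$ as a $\Del$ subset of $X^\omega$ via $h\mapsto(hx_i)_i$. Its intersection with each basic open set $B$ is $\sigma$-compact. A non-empty $\sigma$-compact $\Del$ set has a $\Del$ member~\cite[\S4F]{Mos}. So the $\Sig$ condition $H\cap B\neq\emptyset$ is also $\Pii$, and selection gives a $\Del$ dense sequence in $H$. Together with the complete metric
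\[
\sum_i2^{-i}\min\big(1,\ d(gx_i,hx_i)+d(g^{-1}x_i,h^{-1}x_i)\big),
\]
this sequence is a hyperarithmetical Polish presentation.
\end{proof}

\subsection{Two abelian examples}
Fix uniformly computable trees $T_p\subseteq\omega^{<\omega}$, indexed by the primes, such that the $\Sig$ set $S=\{p:T_p\text{ has an infinite path}\}$ is not hyperarithmetical.

\begin{proposition}\label{prop:example}\
\begin{enumerate}
\item There is a computable structure whose automorphism group is abelian and has no hyperarithmetical Polish presentation.
\item There is a discrete $\Sig$ subgroup of $S_\infty$ that is not topologically isomorphic to the isometry group of any computable metric space.
\end{enumerate}
\end{proposition}

\begin{proof}
For an abelian Polish group $G$, the set $S(G)=\{p: pG\text{ is not dense in }G\}$ is arithmetical in any Polish presentation of $G$.

(1) Let $A_{p,n}$ be the discrete $\mathbb F_p$-vector space whose basis is the $n$th level of $T_p$. Let $A_p$ be the inverse limit of these spaces, under the linear maps that send each node to its predecessor. An infinite path gives a non-zero element of $A_p$. Conversely, in any element of $A_p$, each node with a non-zero coefficient has a successor with a non-zero coefficient. So $A_p\neq0$ exactly when $p\in S$.

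The group $G=\prod_pA_p$ is an effectively closed subgroup of a product of uniformly computable discrete groups. So it is non-Archimedean and has a $\Del$ presentation, and Theorem~\ref{thm:aut} applies to it. But $pG=\prod_{q\neq p}A_q$, so $S(G)=S$.

(2) The regular action of $\bigoplus_p\mathbb Z/p\mathbb Z$ on itself realizes $G=\bigoplus_{p\in S}\mathbb Z/p\mathbb Z$ as a discrete $\Sig$ subgroup of $S_\infty$. Again $S(G)=S$, so Proposition~\ref{prop:lc} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} C.~J. Ash and J.~F. Knight.
Pairs of recursive structures.
\emph{Ann. Pure Appl. Logic}, 46:211--234, 1990.

\bibitem{AKbook} C.~J. Ash and J.~F. Knight.
\emph{Computable structures and the hyperarithmetical hierarchy}.
North-Holland, 2000.

\bibitem{BY} I.~Ben Yaacov.
Fra\"iss\'e limits of metric structures.
\emph{J. Symb. Log.}, 80:100--115, 2015.

\bibitem{Dou} M.~Doucha.
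Universal and ultrahomogeneous Polish metric structures.
arXiv:1305.0501, 2013.

\bibitem{FS} I.~Farah and S.~Solecki.
Borel subgroups of Polish groups.
\emph{Adv. Math.}, 199:499--541, 2006.

\bibitem{Gao} S.~Gao.
\emph{Invariant descriptive set theory}.
CRC Press, 2009.

\bibitem{GK} S.~Gao and A.~S. Kechris.
On the classification of Polish metric spaces up to isometry.
\emph{Mem. Amer. Math. Soc.}, 161(766), 2003.

\bibitem{GHK} S.~Goncharov, V.~Harizanov, J.~Knight, C.~McCoy, R.~Miller, and R.~Solomon.
Enumerations in computable structure theory.
\emph{Ann. Pure Appl. Logic}, 136:219--246, 2005.

\bibitem{GMNT} N.~Greenberg, A.~Melnikov, A.~Nies, and D.~Turetsky.
Effectively closed subgroups of the infinite symmetric group.
\emph{Proc. Amer. Math. Soc.}, 146:5421--5435, 2018.

\bibitem{HMS} L.~Harrington, D.~Marker, and S.~Shelah.
Borel orderings.
\emph{Trans. Amer. Math. Soc.}, 310:293--302, 1988.

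\bibitem{HMN} M.~Harrison-Trainor, A.~Melnikov, and K.~M. Ng.
Computability of Polish spaces up to homeomorphism.
\emph{J. Symb. Log.}, 85:1664--1686, 2020.

\bibitem{Kat} M.~Kat\v{e}tov.
On universal metric spaces.
In \emph{General topology and its relations to modern analysis and algebra VI}, pages 323--330. Heldermann, 1988.

\bibitem{Kec} A.~S. Kechris.
\emph{Classical descriptive set theory}.
Springer, 1995.

\bibitem{KST} A.~S. Kechris, S.~Solecki, and S.~Todorcevic.
Borel chromatic numbers.
\emph{Adv. Math.}, 141:1--44, 1999.

\bibitem{KMN} H.~T. Koh, A.~G. Melnikov, and K.~M. Ng.
Computable topological groups.
arXiv:2209.04617, 2022.

\bibitem{Lec} D.~Lecomte.
A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension.
\emph{Trans. Amer. Math. Soc.}, 361:4181--4193, 2009.

\bibitem{Mar} D.~Marker.
Non $\Sigma_n$ axiomatizable almost strongly minimal theories.
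\emph{J. Symb. Log.}, 54:921--927, 1989.

\bibitem{Mell} J.~Melleray.
Compact metrizable groups are isometry groups of compact metric spaces.
\emph{Proc. Amer. Math. Soc.}, 136:1451--1455, 2008.

\bibitem{Meln} A.~G. Melnikov.
Computably isometric spaces.
\emph{J. Symb. Log.}, 78:1055--1085, 2013.

\bibitem{MM} A.~Melnikov and A.~Montalb\'an.
Computable Polish group actions.
\emph{J. Symb. Log.}, 83:443--460, 2018.

\bibitem{Mos} Y.~N. Moschovakis.
\emph{Descriptive set theory}.
American Mathematical Society, second edition, 2009.

\bibitem{Tel} S.~Teleman.
Sur la repr\'esentation lin\'eaire des groupes topologiques.
\emph{Ann. Sci. \'Ecole Norm. Sup.}, 74:319--339, 1957.

\bibitem{Usp} V.~V. Uspenskij.
On the group of isometries of the Urysohn universal metric space.
\emph{Comment. Math. Univ. Carolin.}, 31:181--182, 1990.

\end{thebibliography}

\end{document}
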